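\documentclass{revtex4}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Linear Stability of the Fundamental Self--Similar Solution by Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Donninger's theorem that the fundamental
self--similar solution of the focusing wave equation in three dimensions is
linearly stable under radial perturbations of finite energy.
A Fourier expansion of the data shows that the linearized evolution in
similarity coordinates is a rank one operator plus a remainder of norm
$O(e^{\tau/2})$.
From this we obtain the spectrum, the spectral projection and the sharp growth
estimate.
No special functions, compactness arguments or spectral mapping theorems are used.
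\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The wave equation with a focusing power nonlinearity has an explicit blow up
solution that does not depend on the space variable.
Numerical experiments indicate that this \emph{fundamental self--similar
solution} describes the typical singularity (Ref.~\onlinecite{BCT}), so one
wants to know whether it is stable.
In Ref.~\onlinecite{Don10}, Donninger answered the linear version of this question
for radial perturbations in three dimensions.
He wrote the linearized flow in the backward lightcone as a semigroup in
similarity coordinates and proved that the spectrum of its generator consists of
the half plane $\mathrm{Re}\lambda\leq\frac12$ and one further eigenvalue, which
reflects the freedom to shift the blow up time.
Once this eigenvalue is projected away, the semigroup has growth bound $\frac12$,
like the free evolution.

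That proof passes from the spectrum to the evolution.
A compactness argument reduces the unstable spectrum to eigenvalues, and a
connection formula for hypergeometric functions locates them.
Since the generator is not normal, one must then estimate the resolvent at large
imaginary parts and invoke the Gearhart--Pr\"uss theorem.

Here we estimate the evolution directly, and none of these four steps is needed.
The potential in the linearized equation depends on time alone, so the spatial
Fourier modes decouple.
After rescaling they all obey the same ordinary differential equation.
As long as its wavelength is shorter than the radius of the cone, a mode keeps
its energy up to a constant factor.
Afterwards, its restriction to the cone is a multiple of the symmetry mode plus
a bounded error.
Summing over the modes with the Cauchy--Schwarz inequality and Parseval's
identity gives the stability estimate, and the unstable spectrum is read off from it.

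The argument gives somewhat more than Ref.~\onlinecite{Don10}: the spectral
projection has rank one, and the bound
$C_\varepsilon e^{(\frac12+\varepsilon)\tau}$ becomes $Ce^{\tau/2}$.
Unlike the spectral method, it relies on the blow up profile being constant in space.
Related work and the origin of the frequency splitting are discussed in
Sec.~\ref{sec_known}, and the theorem is stated in Sec.~\ref{sec_result}.

\subsection{Notations}
We work in the complex Hilbert space $\mathcal{H}:=L^2(0,1)^2$ with norm
$\|\cdot\|$ and write its elements as $\mathbf{u}=(u_1,u_2)$.
The spectrum and the set of eigenvalues of an operator $A$ are $\sigma(A)$ and
$\sigma_p(A)$.
Constants $C$, including those implicit in $O(\cdot)$, depend only on the power
$p$ and may change from line to line.

All semigroups are strongly continuous.
We use four basic facts about a semigroup $S$ with generator $A$
(Ref.~\onlinecite{EN}, II.1.7, II.1.10, II.6.2 and III.1.3).
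\begin{itemize}
\item[(S1)] A dense, $S$--invariant subspace contained in $\mathcal{D}(A)$ is a
core for $A$.
\item[(S2)] If $\|S(\tau)\|\leq Me^{\omega\tau}$ for all $\tau\geq0$, then
$\sigma(A)\subset\{\mathrm{Re}\lambda\leq\omega\}$.
\item[(S3)] A $C^1$ function $\Phi$ on $[0,\infty)$ with values in
$\mathcal{D}(A)$ and $\Phi'=A\Phi$ satisfies $\Phi(\tau)=S(\tau)\Phi(0)$.
\item[(S4)] If $B$ is bounded, then $A+B$ with domain $\mathcal{D}(A)$ generates
a semigroup.
\end{itemize}

\section{The Free Wave Equation}

\subsection{Similarity Coordinates}
\label{sec_sim}
A radial free wave in three dimensions, multiplied by $r$, is a solution of
$\psi_{tt}=\psi_{rr}$ with $\psi(t,0)=0$.
On the cone $0\leq t<T$, $0\leq r\leq T-t$ put
$$ \tau:=\log\frac{T}{T-t},\qquad \rho:=\frac{r}{T-t},\qquad
\Phi(\tau)(\rho)=(\phi_1,\phi_2)(\tau,\rho):=(\psi_t,\psi_r)(t,r). $$
Up to a shift of $\tau$, these are the variables of Ref.~\onlinecite{Don10}.
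We have $(T-t)\partial_t=\partial_\tau+\rho\partial_\rho$ and
$(T-t)\partial_r=\partial_\rho$, so the equation becomes
$\partial_\tau\Phi=\ell_0\Phi$ with $\phi_1(\tau,0)=0$, where
$$ \ell_0\mathbf{u}:=(u_2'-\rho u_1',\;u_1'-\rho u_2'). $$
The field itself is
\begin{equation}
\label{eq_field}
\psi(t,r)=(T-t)\int_0^\rho\phi_2(\tau,\xi)\,d\xi.
\end{equation}

\subsection{Generation of the Semigroup}
Let $\tilde{L}_0$ be the operator $\ell_0$ on the domain
$\mathcal{D}(\tilde{L}_0):=\{\mathbf{u}\in C^1[0,1]^2: u_1(0)=0\}$.
By d'Alembert's formula, the evolution it defines is a dilation.

\begin{lemma}
\label{lem_free}
The operator $\tilde{L}_0$ has a closure $L_0$, which generates a semigroup $S_0$
with $\|S_0(\tau)\|\leq e^{\tau/2}$.
If $\mathbf{u}\in\mathcal{H}\cap C^1[0,1)^2$, $u_1(0)=0$ and
$\ell_0\mathbf{u}\in\mathcal{H}$, then $\mathbf{u}\in\mathcal{D}(L_0)$ and
$L_0\mathbf{u}=\ell_0\mathbf{u}$.
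\end{lemma}

\begin{proof}
The dilations $D(\tau)v(z):=v(e^{-\tau}z)$ form a semigroup on $L^2(0,2)$ with
$\|D(\tau)\|\leq e^{\tau/2}$. Call its generator $A$.
Define a unitary map $U:\mathcal{H}\to L^2(0,2)$ by
$$ (U\mathbf{u})(1\pm\rho):=\tfrac{1}{\sqrt2}\big(u_2(\rho)\mp u_1(\rho)\big). $$
For $\mathbf{u}$ as in the statement, $v:=U\mathbf{u}$ is continuous and piecewise
$C^1$ on $(0,2)$, and $U\ell_0\mathbf{u}=-zv'$.
Hence $D(\tau)v-v=\int_0^\tau D(s)U\ell_0\mathbf{u}\,ds$, which gives
$v\in\mathcal{D}(A)$ and $Av=U\ell_0\mathbf{u}$.
In particular, $U^{-1}AU$ extends $\tilde{L}_0$.
The space $U\mathcal{D}(\tilde{L}_0)$ contains $C^1[0,2]$, which is a core for $A$
by (S1).
Thus $U^{-1}AU$ is the closure of $\tilde{L}_0$, and $S_0(\tau)=U^{-1}D(\tau)U$.
\end{proof}

Although we shall not need it, this also gives the free spectrum.
For $\mathrm{Re}\lambda<\frac12$ the function $z^{-\lambda}$ is an eigenfunction
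of $A$, so $\sigma(L_0)=\{\mathrm{Re}\lambda\leq\frac12\}$ by (S2).
There is no eigenvalue on the boundary line, because
$e^{-\tau/2}\|D(\tau)v\|_{L^2(0,2)}=\|v\|_{L^2(0,2e^{-\tau})}\to0$ for every $v$.

\section{The Focusing Wave Equation}

\subsection{The Linearized System, Earlier Results}
\label{sec_known}
Let $p>1$ be an odd integer.
The fundamental self--similar solution of $\chi_{tt}-\Delta\chi=\chi^p$ on
$\mathbb{R}^{1+3}$ is
$$ \chi_0=c_0^{1/(p-1)}(T-t)^{-2/(p-1)},\qquad c_0=\frac{2(p+1)}{(p-1)^2}. $$
We set
$$ \nu:=1+\frac{2}{p-1},\qquad\mbox{so that}\qquad pc_0=\nu(\nu+1),\qquad 1<\nu\leq2. $$
Only these relations are used below, so the linear analysis holds for all real $p\geq3$.
Writing $\chi=\chi_0+\psi(t,r)/r$ and keeping the terms linear in $\psi$, we get
\begin{equation}
\label{eq_lin}
\psi_{tt}-\psi_{rr}=\frac{\nu(\nu+1)}{(T-t)^2}\,\psi,\qquad \psi(t,0)=0.
\end{equation}

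The analysis of Eq.~(\ref{eq_lin}) in Ref.~\onlinecite{Don10} was condensed by
Donninger and Sch\"orkhuber (Ref.~\onlinecite{DS}, Sec.~3).
They follow the same four steps and show by a separate argument that the spectral
projection has rank one.
For $p=5$, Donninger removed the $\varepsilon$ from the growth estimate by Laplace
inversion and oscillatory integral estimates for the Green function
(Ref.~\onlinecite{Don17}, Lemma 5.7).
Ostermann extended the spectral approach to all dimensions without symmetry
(Ref.~\onlinecite{Ost}).
Among the nonlinear results obtained by other methods are those of Merle and Zaag
in one dimension (Ref.~\onlinecite{MZ}) and of Kadar and Li for data of high
regularity (Ref.~\onlinecite{KL}).

Our main tool is to estimate each Fourier mode separately in two zones, according
to the size of frequency times time.
This is a standard technique for wave equations with time dependent mass or
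damping, see Refs.~\onlinecite{Wirth,DKR,BR,NW}, and for waves near cosmological
singularities, see e.g.\ Ref.~\onlinecite{Li}.
What we add is the observation that on the shrinking cone the low frequency zone
has rank one up to an acceptable error, which is enough to prove the theorem.

\subsection{Operator Formulation and Statement of the Result}
\label{sec_result}
In the variables of Sec.~\ref{sec_sim}, Eq.~(\ref{eq_lin}) reads $\Phi'=L\Phi$, where
$$ L:=L_0+L',\qquad
L'\mathbf{u}(\rho):=\Big(\nu(\nu+1)\int_0^\rho u_2(\xi)\,d\xi,\;0\Big). $$
Since $L'$ is bounded, $L$ generates a semigroup $S$ by Lemma \ref{lem_free} and (S4).
Differentiating $\chi_0$ with respect to $T$ leads to the solution
$\psi=r(T-t)^{-\nu}$ of Eq.~(\ref{eq_lin}).
Accordingly, the \emph{symmetry mode}
$$ \mathbf{g}(\rho):=(\nu\rho,\,1) $$
satisfies $L\mathbf{g}=\nu\mathbf{g}$ and $S(\tau)\mathbf{g}=e^{\nu\tau}\mathbf{g}$.

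\begin{theorem}
The operator $L$ and the semigroup $S$ have the following properties.
\begin{itemize}
\item[(a)] $\sigma(L)=\{\mathrm{Re}\lambda\leq\frac12\}\cup\{\nu\}$ and
$\sigma_p(L)=\{\mathrm{Re}\lambda<\frac12\}\cup\{\nu\}$.
\item[(b)] The range of the spectral projection
$P:=\frac{1}{2\pi i}\oint_{|\lambda-\nu|=1/2}(\lambda-L)^{-1}d\lambda$ is
$\mathbb{C}\mathbf{g}$.
The space $\mathcal{N}:=\ker P$ is invariant under $S$, the generator
$L_\mathcal{N}$ of $S_\mathcal{N}:=S|_\mathcal{N}$ has spectrum
$\{\mathrm{Re}\lambda\leq\frac12\}$, and
$$ e^{\tau/2}\leq\|S_\mathcal{N}(\tau)\|\leq Ce^{\tau/2}\qquad(\tau\geq0). $$
In particular, the growth bound of $S_\mathcal{N}$ equals $\frac12$.
\item[(c)] If $\Phi(\tau)=S(\tau)\mathbf{f}$ with $\mathbf{f}\in\mathcal{N}$, then
the corresponding solution of Eq.~(\ref{eq_lin}) satisfies
$$ \|\psi(t,\cdot)\|_{L^\infty(0,T-t)}\leq C\sqrt{T(T-t)}\,\|\mathbf{f}\|. $$
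\end{itemize}
\end{theorem}

Part (c) is the linear asymptotic stability of $\chi_0$ in the sense of
Ref.~\onlinecite{Don10}.

\subsection{Evolution of a Single Fourier Mode}
For $k>0$, the function $\psi=k^{-1}y(k(T-t))\sin kr$ solves Eq.~(\ref{eq_lin})
whenever
\begin{equation}
\label{eq_ode}
y''(x)+y(x)=\frac{\nu(\nu+1)}{x^2}\,y(x),\qquad x>0.
\end{equation}
For a solution $y$ of Eq.~(\ref{eq_ode}) and $x>0$ we therefore define
$\mathbf{w}_y(x)\in\mathcal{D}(\tilde{L}_0)$ by
$$ \mathbf{w}_y(x)(\rho):=\big(-y'(x)\sin x\rho,\;y(x)\cos x\rho\big). $$
By Eq.~(\ref{eq_ode}),
$$ L\mathbf{w}_y(x)=x\big(y''\sin x\rho+\rho y'\cos x\rho,\;
\rho y\sin x\rho-y'\cos x\rho\big)=-x\partial_x\mathbf{w}_y(x), $$
and (S3) gives
\begin{equation}
\label{eq_flow}
S(\tau)\mathbf{w}_y(k)=\mathbf{w}_y(ke^{-\tau}).
\end{equation}
The next lemma describes $\mathbf{w}_y(x)$ on either side of $x=1$.

\begin{lemma}
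\label{lem_mode}
Let $y$ solve Eq.~(\ref{eq_ode}), let $k\geq1$ and put
$M:=(|y(k)|^2+|y'(k)|^2)^{1/2}$.
Then $\gamma(y):=\lim_{x\to0+}x^\nu y(x)$ exists, $|\gamma(y)|\leq CM$, and
\begin{align}
|y(x)|+|y'(x)|&\leq CM\qquad(x\geq1),\label{eq_high}\\
\|\mathbf{w}_y(x)-\gamma(y)x^{-\nu}\mathbf{g}\|&\leq CM\qquad(0<x\leq1).\label{eq_low}
\end{align}
\end{lemma}

\begin{proof}
The function $E:=|y|^2+|y'|^2$ satisfies
$|E'|=2\nu(\nu+1)x^{-2}|\mathrm{Re}(\bar{y}y')|\leq\nu(\nu+1)x^{-2}E$.
Since $\int_1^\infty x^{-2}dx=1$, Gronwall's inequality gives
$E(x)\leq e^{\nu(\nu+1)}E(k)$ for all $x\geq1$. This is Eq.~(\ref{eq_high}).

For $0<x\leq1$ consider $q:=x^\nu y$, which solves $q''+q=2\nu q'/x$.
We have $(|q|^2+|q'|^2)'=4\nu|q'|^2/x\geq0$, so $|q|+|q'|\leq CM$ on $(0,1]$ by
Eq.~(\ref{eq_high}) at $x=1$.
Integrating $(x^{-2\nu}q')'=-x^{-2\nu}q$ from $x$ to $1$ and using $2\nu>1$, we obtain
$$ |q'(x)|\leq CMx^{2\nu}\Big(1+\int_x^1s^{-2\nu}ds\Big)\leq CMx. $$
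Hence $\gamma(y)=q(0+)$ exists, $|\gamma(y)|\leq CM$ and $q(x)=\gamma(y)+O(Mx^2)$.
Consequently, uniformly in $\rho\in[0,1]$,
$$ x^\nu\mathbf{w}_y(x)(\rho)
=\Big(\nu q(x)\frac{\sin x\rho}{x}-q'(x)\sin x\rho,\;q(x)\cos x\rho\Big)
=\gamma(y)\,(\nu\rho,1)+O(Mx^2). $$
Since $x^{2-\nu}\leq1$, division by $x^\nu$ gives Eq.~(\ref{eq_low}).
\end{proof}

\subsection{An Estimate for the Semigroup}
We now sum over the modes.

\begin{proposition}
\label{prop_main}
There is a bounded linear operator $Q:\mathcal{H}\to\mathbb{C}\mathbf{g}$ such that
\begin{equation}
\label{eq_main}
\|S(\tau)-e^{\nu\tau}Q\|\leq Ce^{\tau/2}\qquad(\tau\geq0).
\end{equation}
Moreover, $e^{-\tau/2}(S(\tau)-e^{\nu\tau}Q)\mathbf{f}\to0$ as $\tau\to\infty$ for
every $\mathbf{f}\in\mathcal{H}$.
\end{proposition}

\begin{proof}
Let $k_n:=(n-\frac12)\pi$ for $n\geq1$, and note that $k_n\geq n$.
Each of the systems $(\sqrt2\sin k_n\rho)$ and $(\sqrt2\cos k_n\rho)$ is an
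orthonormal basis of $L^2(0,1)$.
Thus the finite sums
$$ \mathbf{f}=\sum_n(a_n\sin k_n\rho,\;b_n\cos k_n\rho) $$
are dense in $\mathcal{H}$, and $M_n:=(|a_n|^2+|b_n|^2)^{1/2}$ satisfies
$\sum_nM_n^2=2\|\mathbf{f}\|^2$.
For such an $\mathbf{f}$, let $y_n$ solve Eq.~(\ref{eq_ode}) with $y_n(k_n)=b_n$
and $y_n'(k_n)=-a_n$, so that $\mathbf{f}=\sum_n\mathbf{w}_{y_n}(k_n)$.
Define
$$ Q\mathbf{f}:=\sum_n\gamma(y_n)k_n^{-\nu}\,\mathbf{g}. $$
This is linear in $\mathbf{f}$.
As $|\gamma(y_n)|\leq CM_n$ and $\sum_nk_n^{-2\nu}<\infty$, the map $Q$ extends to
a bounded operator on $\mathcal{H}$.

Put $x_n:=k_ne^{-\tau}$. By Eq.~(\ref{eq_flow}),
\begin{equation}
\label{eq_split}
(S(\tau)-e^{\nu\tau}Q)\mathbf{f}
=\sum_{x_n\leq1}\big[\mathbf{w}_{y_n}(x_n)-\gamma(y_n)x_n^{-\nu}\mathbf{g}\big]
-\sum_{x_n>1}\gamma(y_n)x_n^{-\nu}\mathbf{g}
+\sum_{x_n>1}\mathbf{w}_{y_n}(x_n).
\end{equation}
By Lemma \ref{lem_mode} and $\nu>1$, the term with index $n$ in the first or second
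sum has norm at most $CM_n\min\{1,x_n^{-1}\}\leq CM_n\min\{1,e^\tau/n\}$.
Since
$$ \sum_{n\geq1}\min\{1,e^\tau/n\}^2\leq\int_0^\infty\min\{1,e^\tau/s\}^2\,ds=2e^\tau, $$
these two sums contribute at most $Ce^{\tau/2}\|\mathbf{f}\|$ by Cauchy--Schwarz.
In the third sum we substitute $s=e^{-\tau}\rho$, enlarge the interval of
integration to $(0,1)$, and use Parseval's identity and Eq.~(\ref{eq_high}):
\begin{align*}
\Big\|\sum_{x_n>1}\mathbf{w}_{y_n}(x_n)\Big\|^2
&=e^\tau\int_0^{e^{-\tau}}\bigg(\Big|\sum_{x_n>1}y_n'(x_n)\sin k_ns\Big|^2
+\Big|\sum_{x_n>1}y_n(x_n)\cos k_ns\Big|^2\bigg)ds\\
&\leq\frac{e^\tau}{2}\sum_{x_n>1}\big(|y_n'(x_n)|^2+|y_n(x_n)|^2\big)
\leq Ce^\tau\|\mathbf{f}\|^2.
\end{align*}
By density, this proves Eq.~(\ref{eq_main}).

For a fixed finite sum $\mathbf{f}$ and large $\tau$, only the first sum in
Eq.~(\ref{eq_split}) is present, and its norm is at most $C\sum_nM_n$.
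This gives the last assertion on a dense set, and Eq.~(\ref{eq_main}) extends it
to all of $\mathcal{H}$.
\end{proof}

\subsection{The Spectrum and the Stable Subspace}
To see that the exponent $\frac12$ cannot be lowered, we use the eigenfunctions
found in Ref.~\onlinecite{Don10}. We include their short construction.

\begin{lemma}
\label{lem_eigen}
Every $\lambda$ with $\mathrm{Re}\lambda<\frac12$ is an eigenvalue of $L$.
\end{lemma}

\begin{proof}
Let $u\in C^\infty[0,1)$ be the solution of
$$ (1-\rho^2)u''=2\lambda\rho u'+[\lambda(\lambda-1)-\nu(\nu+1)]u,\qquad
u(0)=0,\quad u'(0)=1. $$
The point $\rho=1$ is a regular singularity with exponents $0$ and $1-\lambda$,
the second having the larger real part.
By the Frobenius method (Ref.~\onlinecite{Teschl}, Sec.~4.2),
$u=h_1+(1-\rho)^{1-\lambda}[h_2+h_3\log(1-\rho)]$ near this point, with $h_j$
analytic at $1$.
Hence $u,u'\in L^2(0,1)$.
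The nonzero vector $\mathbf{u}:=(\rho u'+(\lambda-1)u,\,u')$ thus lies in
$\mathcal{H}$.
It satisfies $u_1(0)=0$, and the equation for $u$ gives
$\ell_0\mathbf{u}=\lambda\mathbf{u}-L'\mathbf{u}\in\mathcal{H}$.
By Lemma \ref{lem_free}, $\mathbf{u}\in\mathcal{D}(L)$ and $L\mathbf{u}=\lambda\mathbf{u}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Since $\nu>\frac12$, Eq.~(\ref{eq_main}) shows that
\begin{equation}
\label{eq_limit}
Q=\lim_{\tau\to\infty}e^{-\nu\tau}S(\tau).
\end{equation}
Hence $Q$ commutes with $S$, and $Q\mathbf{g}=\mathbf{g}$.
So $Q$ is a projection onto $\mathbb{C}\mathbf{g}$, and both $S$ and $L$ split
along $\mathcal{H}=\mathbb{C}\mathbf{g}\oplus\ker Q$.
Let $S_1$ and $L_1$ be their parts in $\ker Q$.
By Eq.~(\ref{eq_main}) we have $\|S_1(\tau)\|\leq Ce^{\tau/2}$, and (S2) gives
$\sigma(L_1)\subset\{\mathrm{Re}\lambda\leq\frac12\}$.
Therefore
$$ (\lambda-L)^{-1}=\frac{Q}{\lambda-\nu}+(\lambda-L_1)^{-1}(I-Q)
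\qquad(\mathrm{Re}\lambda>\tfrac12,\ \lambda\neq\nu). $$
The last term is holomorphic for $\mathrm{Re}\lambda>\frac12$, so integration
around $\nu$ yields $P=Q$.
Thus $S_\mathcal{N}=S_1$, $L_\mathcal{N}=L_1$ and
$\sigma(L)=\sigma(L_\mathcal{N})\cup\{\nu\}$.

Suppose that $L\mathbf{u}=\lambda\mathbf{u}$ with $\mathrm{Re}\lambda\leq\frac12$.
Then $S(\tau)\mathbf{u}=e^{\lambda\tau}\mathbf{u}$, so $\mathbf{u}\in\mathcal{N}$
by Eq.~(\ref{eq_limit}).
If $\mathrm{Re}\lambda=\frac12$, the last assertion of Proposition \ref{prop_main}
gives $\|\mathbf{u}\|=e^{-\tau/2}\|S(\tau)\mathbf{u}\|\to0$, so this line contains
no eigenvalue.
On the other hand, by Lemma \ref{lem_eigen} every $\lambda$ with
$\mathrm{Re}\lambda<\frac12$ is an eigenvalue of $L_\mathcal{N}$.
As the spectrum is closed,
$\sigma(L_\mathcal{N})=\{\mathrm{Re}\lambda\leq\frac12\}$.
Furthermore, $\|S_\mathcal{N}(\tau)\|\geq\sup_{\lambda<1/2}e^{\lambda\tau}=e^{\tau/2}$.
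This proves (a) and (b).

Finally, for $\mathbf{f}\in\mathcal{N}$, Eq.~(\ref{eq_field}) and Cauchy--Schwarz give
$$ |\psi(t,r)|\leq(T-t)\|S(\tau)\mathbf{f}\|\leq C(T-t)e^{\tau/2}\|\mathbf{f}\|
=C\sqrt{T(T-t)}\,\|\mathbf{f}\|, $$
which is (c).
\end{proof}

\end{document}
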